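\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}
\title{On Severi type inequalities and pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z. Jiang's Severi type inequalities for line bundles on irregular varieties, with the same constants. They follow, by Pardini's covering trick, from an elementary inequality for varieties fibered over a product of projective lines. The proof needs no cohomological rank functions, eventual maps or derivatives of volumes. It also reproves the Severi inequality of Barja and Zhang instead of assuming it.
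\end{abstract}

\maketitle
\setlength{\parskip}{.06in}

\section{Introduction}

A surface $S$ of general type and of maximal Albanese dimension satisfies Severi's inequality $\vol(K_S)\geq 4\chi(\omega_S)$. Pardini \cite{Par} proved this by applying Xiao's slope inequality \cite{X} to pencils on \'etale covers of $S$ and passing to the limit. Barja \cite{B} and Zhang \cite{Z1} obtained the analogue $\vol(K_X)\geq 2(\dim X)!\,\chi(\omega_X)$ in every dimension. A shorter proof, based on continuous rank functions, was later found by Barja, Pardini and Stoppino \cite{BPS}.

Jiang \cite{J} removed the assumption on the Albanese dimension. Let $f:X\to A$ be a morphism from a smooth complex projective variety to an abelian variety, with $k=\dim f(X)\geq 1$. Let $F$ be a connected component of a general fiber, and put $n=\dim F$. The simplest form of his result is the following.

\begin{theo}[Jiang]\label{simple}
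If the canonical map of $F$ is generically finite, then
$$\vol(K_X)\geq 2\,k!\,\chi(f_*\omega_X).$$
\end{theo}

The full result concerns the continuous rank $h^0_f(L)$ of a line bundle $L$, that is, the value of $h^0(A,f_*L\otimes Q)$ for general $Q\in\Pic^0(A)$. It says that
$$\vol(L)\geq \min\Big\{\frac{(n+k)!}{n!}\,\delta(L|_F),\ k!\,\delta_1(L|_F)\Big\}\,h^0_f(L)$$
whenever the continuously globally generated part of $L$ is big. Here $\delta$ and $\delta_1$ are the Clifford type invariants of Definition \ref{delta}. For canonical and pluricanonical bundles, only assumptions on $F$ are needed. The precise statements are Theorems \ref{general} and \ref{canonical} below; they contain \cite[Theorem 3.1, Remark 3.2, Theorem 3.9]{J}.

Jiang twists $L$ by real multiples of a polarization of $A$ and compares the derivatives of the volume and of the continuous rank. This uses the differentiability of the volume \cite{BFJ}, cohomological rank functions \cite{BPS,JP} and eventual maps, and the induction starts from the theorem of Barja and Zhang.

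In this article we replace these tools by one inequality in which no abelian variety appears. Suppose that $X$ maps onto $(\PP^1)^k$, and let $H$ be the pullback of $\cO(1,\dots,1)$. We compare $h^0(L)$ with $\vol(L+H)$ rather than with $\vol(L)$. This shift is suggested by $(\PP^1)^k$ itself, where $\vol(L+H)=k!\,h^0(L)$ for every $L$. In general, if $L$ is base point free and $Y$ is a general fiber over the first factor, then
\begin{align*}
\vol(L+H)&=\vol(L-Y+H)+(\dim X)\vol\big((L+H)|_Y\big),\\
h^0(L)&\leq h^0(L-Y)+h^0(L|_Y).
\end{align*}
The first line is the binomial formula. The two recursions match term by term, and an induction bounds $\vol(L+H)/h^0(L)$ from below by Jiang's constant (Proposition \ref{key}). On Pardini's covers the shift $H$ disappears in the limit.

Several ingredients come from earlier work. Subtracting fibers of a pencil and taking moving parts is the method of Yuan and Zhang \cite{YZ1,YZ2}. Zhang combined it with Pardini's covers for $n=0$ in \cite{Z1}, and for $n=1$ in \cite{Z2}, using a tower of pencils. Those arguments carry error terms through the induction and estimate them separately. The distinction between linear systems which are generically finite on $F$ and those which are not, and the treatment of the latter through their image, are adapted from Jiang's proof. Our contribution is the shifted inequality over $(\PP^1)^k$, for which the induction closes with no error terms and no limits.

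\section{Preliminaries}

\subsection{Fibers and moving parts}
Varieties are complex, projective and irreducible. We use additive notation for line bundles, and write $D\preceq E$ if $h^0(E-D)>0$. \emph{Free} means base point free, and $\varphi_D$ is the map defined by $|D|$. A free divisor $D$ on an $m$-fold has $\vol(D)=D^m$, and it is big if and only if $\varphi_D$ is generically finite. On a disjoint union, $\vol$ and $h^0$ are summed over the components. On a point both are equal to $1$.

By \emph{the fiber} $F$ of a morphism from a smooth variety we mean a connected component of the fiber over a very general point of the image. We put $L_F=L|_F$. Any two such components are conjugate over a countable field of definition of the data, so the numerical invariants that we attach to them do not depend on the choice. We say that $|L|$ is \emph{generically finite on $F$} if $|L|\neq\emptyset$ and $\varphi_L|_F$ is generically finite onto its image.

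If $|D|\neq\emptyset$, then on a suitable smooth birational model the moving part $M$ of $|D|$ is free. It satisfies $M\preceq D$ and $h^0(M)=h^0(D)$. Moving parts are always taken on such a model. We omit the pullback from the notation, since it preserves $h^0$, volumes and intersection numbers.

\begin{lemm}\label{mixed}
Let $D$ be a divisor on a smooth $m$-fold, and let $B_1,\dots,B_m$ be free divisors with $B_i\preceq D$. Then $B_1\cdots B_m\leq\vol(D)$.
\end{lemm}
\begin{proof}
Write $D\sim B_i+E_i$ with $E_i$ effective. Since $B_i$ is free, $E_i$ contains the fixed part of $|D|$. Hence $B_i\preceq M$, where $M$ is the moving part. Replacing the $B_i$ by $M$ one at a time gives $B_1\cdots B_m\leq M^m\leq\vol(D)$.
\end{proof}

\subsection{\'Etale covers and pencils}\label{covers}
Let $f:X\to A$ and $k\geq1$ be as in the introduction. Put $g=\dim A$ and fix a very ample divisor $\Theta$ on $A$. For $d\geq 1$ consider the base change by multiplication by $d$:
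$$\begin{CD}
X_d @>{\mu_d}>> X\\
@V{f_d}VV @VV{f}V\\
A @>{[d]}>> A.
\end{CD}$$
We write $L_d=\mu_d^*L$ and $\Theta_d=f_d^*\Theta$. We do not assume that $f$ is primitive, so $X_d$ may be disconnected. Pardini's covering trick will be used in the following form.

\begin{lemm}\label{limit}
Let $a,b\geq0$ be integers and let $C\geq 0$. Suppose that, for infinitely many $d$, every connected component $W$ of $X_d$ satisfies
$$\vol(W,L_d+a\Theta_d)\geq C\,h^0(W,L_d+b\Theta_d).$$
Then $\vol(L)\geq C\,h^0_f(L)$.
\end{lemm}
\begin{proof}
The sheaf $\mu_{d*}\cO_{X_d}$ is the direct sum of the $f^*Q$, where $Q$ runs over the $d$-torsion points of $\Pic^0(A)$. By semicontinuity,
$$h^0(X_d,L_d+b\Theta_d)\geq h^0(X_d,L_d)\geq d^{2g}h^0_f(L).$$
Since $\deg\mu_d=d^{2g}$ and $[d]^*\Theta\equiv d^2\Theta$, we also have
$$\vol(X_d,L_d+a\Theta_d)=d^{2g}\vol\Big(L+\frac{a}{d^2}f^*\Theta\Big).$$
Sum the assumed inequalities over $W$, divide by $d^{2g}$ and let $d\to\infty$. The volume is a continuous function of the numerical class \cite[\S2.2.C]{L}, so the lemma follows.
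\end{proof}

Each component $W$ carries $k$ pencils, as follows. Choose $s_0,\dots,s_k\in H^0(A,\Theta)$ such that $s_1/s_0,\dots,s_k/s_0$ is a transcendence basis of the function field of $f_d(W)$. On a smooth birational model $W'$ of $W$, these functions define a surjective morphism
\begin{equation}\label{pencils}
p=(p_1,\dots,p_k):W'\to(\PP^1)^k,\qquad H_i:=p_i^*\cO(1)\preceq\Theta_d .
\end{equation}
The map $f_d(W)\dashrightarrow(\PP^1)^k$ is generically finite. Hence the fiber of $p$ is a birational model of the fiber of $f_d$, which $\mu_d$ identifies with the fiber $F$ of $f$. On it, $L_d+b\Theta_d$ restricts to the pullback of $L_F$.

\subsection{Clifford type invariants}
The following invariants were introduced in \cite[Definition 2.16]{J}.

\begin{defi}\label{delta}
Let $F$ be a smooth variety of dimension $n\geq 1$, and let $L$ be a line bundle on $F$ with $\varphi_L$ generically finite. Put
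$$\delta(L)=\min_D\frac{D^n}{h^0(D)},\qquad \delta_1(L)=\min_{D,V}\ (D^{\dim V}\cdot V).$$
Here $D\preceq L$ is a free and big divisor on a smooth birational model $F'\to F$, and $V$ is a general member of a family of positive dimensional subvarieties covering $F'$. For $n=0$ put $\delta=\delta_1=1$. Finally, for $k\geq0$, put
$$N_k(L)=\min\Big\{\frac{(n+k)!}{n!}\,\delta(L),\ k!\,\delta_1(L)\Big\}.$$
\end{defi}

By definition, $N_k(L)$ does not decrease when $L$ is pulled back to a birational model or replaced by some $L'\preceq L$ with $\varphi_{L'}$ generically finite. Moreover
\begin{equation}\label{recursion}
(n+k)\,N_{k-1}(L)\geq N_k(L)\qquad\text{for }k\geq1.
\end{equation}

\begin{rema}
In \cite{J} the divisor $D$ need not be free, and $\delta(F)$, $\delta_1(F)$ are obtained by minimizing over $L$ as well. Neither change can increase the constants. Also, a minimizing choice of $D$ or $(D,V)$ on a geometric generic fiber spreads out over a Zariski open set. So the invariants of a general fiber are at most those of a very general one. Thus our lower bounds in terms of $N_k$ hold with any of these conventions.
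\end{rema}

\begin{lemm}\label{lower}
Let $k\geq1$. Then $N_k(L)\geq k!$. If $n\geq1$ and $F$ is not uniruled, then $N_k(L)\geq 2\,k!$.
\end{lemm}
\begin{proof}
We may assume $n\geq1$. Let $D,V$ be as in the definition, and let $h=h^0(D)\geq n+1$. The variety $\varphi_D(F')\subset\PP^{h-1}$ is nondegenerate, so $D^n\geq h-n\geq h/(n+1)$. The number $D^{\dim V}\cdot V$ is a positive integer. Since $(n+k)!/(n+1)!\geq k!$, the first claim follows.

If $D^n=h-n$, then $F$ is birational to a variety of minimal degree, hence rational. If $D^{\dim V}\cdot V=1$, then $V$ is birational to a linear space, so $F$ is uniruled. Thus, when $F$ is not uniruled, we have $D^n\geq h-n+1\geq 2h/(n+1)$ and $D^{\dim V}\cdot V\geq2$.
\end{proof}

\section{Severi type inequalities in higher dimensions}

\subsection{Varieties over a product of lines}
In this subsection $X$ is a smooth variety of dimension $m=n+k$, where $k\geq0$, and $p=(p_1,\dots,p_k):X\to(\PP^1)^k$ is a surjective morphism with fiber $F$. We put $H_i=p_i^*\cO(1)$ and $H=H_1+\dots+H_k$.

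\begin{prop}\label{key}\leavevmode
\begin{itemize}
\item[(a)] If $|L|$ is generically finite on $F$, then
$$\vol(L+H)\geq N_k(L_F)\,h^0(L).$$
\item[(b)] Let $k\geq1$ and let $M,B$ be free divisors on $X$. Let $G$ be the whole fiber of $\psi=(\varphi_M,p)$ over a very general point of $\psi(X)$, and let $e=\dim G$. Then
$$(M+H)^{m-e}\cdot B^e\geq k!\,(B^e\cdot G)\,h^0(M).$$
\end{itemize}
\end{prop}

\begin{proof}
We first show that (a) in dimension $m-e$ implies (b). Let $Z$ be a resolution of $\psi(X)\subset\PP^{h^0(M)-1}\times(\PP^1)^k$. Let $M_Z$ and $H_Z$ be the pullbacks of $\cO(1)$ and $\cO(1,\dots,1)$ from the two factors. Then $|M_Z|$ is generically finite on the fiber of $Z\to(\PP^1)^k$, and $h^0(M_Z)\geq h^0(M)$. By (a) and Lemma \ref{lower}, the number $\lambda=(M_Z+H_Z)^{m-e}$ is at least $k!\,h^0(M)$. The cycle $(M+H)^{m-e}$ is numerically equivalent to $\lambda G$, and (b) follows.

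We now prove (a) by induction on $m$ and, for fixed $m$, on $h^0(L)$. Replacing $L$ by its moving part preserves $h^0(L)$, does not increase $\vol(L+H)$ and does not decrease $N_k(L_F)$. So we may assume that $L$ is free. If $k=0$, then $X=F$ and (a) holds by the definition of $\delta$.

Let $k\geq1$ and write $N=N_k(L_F)$. Let $Y=p_1^{-1}(t)$ for a very general $t\in\PP^1$, and put $L'=L-Y$. The divisor $L'+H\sim L+H_2+\dots+H_k$ is free, and $Y|_Y\sim0$. Expanding $((L'+H)+Y)^m$ and restricting sections to $Y$, we get
\begin{equation}\label{step}
\begin{aligned}
\vol(L+H)&=\vol(L'+H)+m\vol\big((L+H)|_Y\big),\\
h^0(L)&\leq h^0(L')+h^0(L|_Y).
\end{aligned}
\end{equation}
Each component of the smooth divisor $Y$ is mapped by $(p_2,\dots,p_k)$ onto $(\PP^1)^{k-1}$, with fiber $F$. The induction on $m$ and \eqref{recursion} give
$$m\vol\big((L+H)|_Y\big)\geq m\,N_{k-1}(L_F)\,h^0(L|_Y)\geq N\,h^0(L|_Y).$$
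It remains to show that $\vol(L'+H)\geq N\,h^0(L')$, and we may assume that $h^0(L')>0$.

If $|L'|$ is generically finite on $F$, this is the induction hypothesis. Indeed $L'_F=L_F$, and $h^0(L')<h^0(L)$ because $L$ is free.

Otherwise, let $M$ be the moving part of $|L'|$, and let $G$ and $e$ be as in (b). Then $e\geq1$, so (b) is available by induction. The components of $G$ are components of general fibers of $\varphi_M|_F$, and $L_F$ is free and big. Hence $L^e\cdot G\geq\delta_1(L_F)$. Both $M+H$ and $L$ are free and $\preceq L'+H$. By Lemma \ref{mixed} and (b),
\[
\vol(L'+H)\geq (M+H)^{m-e}\cdot L^e\geq k!\,\delta_1(L_F)\,h^0(M)\geq N\,h^0(L').\qedhere
\]
\end{proof}

When $F$ is a point, the same recursion doubles the constant for subcanonical divisors. We need this only for the case $n=0$ of Theorem \ref{simple}.

\begin{prop}\label{clifford}
If $m=k\geq1$ and $L\preceq K_X$, then $\vol(L+H+H_m)\geq 2\,m!\,h^0(L)$.
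\end{prop}
\begin{proof}
We use the same induction. There is nothing to prove if $h^0(L)=0$. The hypothesis $L\preceq K_X$ passes to birational models and to moving parts, so we may assume that $L$ is free. If $m=1$, Clifford's theorem gives $2h^0(L)\leq\deg L+2\leq\deg(L+2H_1)$. If $m\geq2$, then \eqref{step} holds with $H+H_m$ in place of $H$. Since $L'\preceq K_X$ and $L|_Y\preceq K_X|_Y=K_Y$, the induction hypothesis applies to both summands.
\end{proof}

\subsection{Arbitrary line bundles}
From now on $f:X\to A$ is a morphism from a smooth $m$-fold to an abelian variety, $k=\dim f(X)\geq1$, and $F$ is the fiber of $f$, of dimension $n=m-k$.

For a line bundle $L$ on $X$, let $U\subset\Pic^0(A)$ be the open set where $h^0(L\otimes f^*Q)=h^0_f(L)$. The \emph{continuously globally generated part} $L_c$ is the image of
$$\bigoplus_{Q\in U}H^0(X,L\otimes f^*Q)\otimes f^*Q^{-1}\longrightarrow L.$$
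As in \cite{J}, when $L_c\neq0$ we pass to a smooth model on which it is a line bundle.

\begin{theo}[Jiang]\label{general}
If $L_c$ is big, then
$$\vol(L)\geq\min\Big\{\frac{m!}{n!}\,\delta(L_F),\ k!\,\delta_1(L_F)\Big\}\,h^0_f(L).$$
In particular $\vol(L)\geq k!\,h^0_f(L)$. If $n\geq1$ and $F$ is not uniruled, then $\vol(L)\geq2\,k!\,h^0_f(L)$.
\end{theo}

\begin{proof}
We first recall why $\mu_d^*L_c$ is free for all sufficiently divisible $d$ (compare \cite{D}). The spaces $H^0(L_c\otimes f^*Q)=H^0(L\otimes f^*Q)$ form a vector bundle over $U$. So for $x\in X$, the set of $Q\in U$ such that $L_c\otimes f^*Q$ is generated at $x$ is open. It is nonempty by the definition of $L_c$, so it contains a torsion point. By quasi-compactness, finitely many torsion points suffice for all $x$. We take for $d$ any common multiple of their orders.

On each component $W$ of $X_d$, the divisor $\mu_d^*L_c\preceq L_d$ is then free and big, so $|L_d|$ defines a generically finite map. Apply Proposition \ref{key}(a) to the morphism \eqref{pencils}. Since $H\preceq k\Theta_d$, we get
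$$\vol(W,L_d+k\Theta_d)\geq N_k(L_F)\,h^0(W,L_d).$$
Lemma \ref{limit} gives the first inequality, and Lemma \ref{lower} gives the other two.
\end{proof}

\subsection{Canonical and pluricanonical bundles}
Here we use a global generation theorem, due to Koll\'ar for $r=1$ and to Popa and Schnell in general \cite[Theorem 1.4]{PS}. It states that if $u:W\to T$ is a morphism of projective varieties with $W$ smooth and $\dim T=k$, and if $\Theta$ is ample and free on $T$, then $u_*\cO_W(rK_W)\otimes\cO_T(r(k+1)\Theta)$ is globally generated for every $r\geq1$.

We apply it to $W\to f_d(W)$, where $W$ is a component of $X_d$. Note that $K_W=\mu_d^*K_X$. By generic base change, the restriction map
\begin{equation}\label{extend}
H^0(W,rD)\longrightarrow H^0(F,rK_F),\qquad\text{where } D=K_W+(k+1)\Theta_d,
\end{equation}
is surjective for all $r,d\geq1$.

We write $\vol_{F|V}$ for the restricted volume along $V\subset F$. If $V$ is reducible we sum over its components, a point counting as $1$.

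\begin{theo}[Jiang]\label{canonical}\leavevmode
\begin{itemize}
\item[(a)] Let $r\geq1$. If $|rK_F|$ defines a generically finite map, then
$$r^m\vol(K_X)\geq\min\Big\{\frac{m!}{n!}\,\delta(rK_F),\ k!\,\delta_1(rK_F)\Big\}\,h^0_f(rK_X).$$
\item[(b)] If $|K_F|\neq\emptyset$ and $V$ is a very general fiber of the canonical map of $F$, then
$$\vol(K_X)\geq k!\,\vol_{F|V}(K_F)\,h^0_f(K_X).$$
\end{itemize}
\end{theo}

Part (a) contains parts (1) and (3) of \cite[Theorem 3.9]{J}, and part (b) contains part (2).

\begin{proof}
(a) By \eqref{extend}, $|rD|$ is generically finite on $F$. Proposition \ref{key}(a), applied to \eqref{pencils}, gives $\vol(W,rD+k\Theta_d)\geq N_k(rK_F)\,h^0(W,rD)$. We conclude by Lemma \ref{limit} with $L=rK_X$, $b=r(k+1)$ and $a=b+k$.

(b) Let $e=\dim V$. For $r\geq1$ let $B_r$ be the moving part of $|rK_F|$, and let $v_r=B_r^e\cdot V$, computed on the strict transform of $V$.

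Fix $r$. Let $M$ and $B$ be the moving parts of $|D|$ and $|rD|$, on a model of $W$ where \eqref{pencils} is defined. By \eqref{extend}, $\varphi_M|_F$ is the canonical map of $F$, and $B|_F=B_r$. Hence a very general fiber $G$ of $(\varphi_M,p)$ has dimension $e$ and contains a very general fiber of the canonical map. So $B^e\cdot G\geq v_r$. The free divisors $r(M+H)$ and $B$ are both $\preceq r(D+k\Theta_d)$. Lemma \ref{mixed} and Proposition \ref{key}(b) give
$$r^m\vol(W,D+k\Theta_d)\geq r^{m-e}(M+H)^{m-e}\cdot B^e\geq r^{m-e}\,k!\,v_r\,h^0(W,D).$$
By Lemma \ref{limit}, $\vol(K_X)\geq k!\,(v_r/r^e)\,h^0_f(K_X)$ for every $r$.

It remains to see that $\limsup_r v_r/r^e\geq\vol_{F|V}(K_F)$. This is clear if $e=0$ or if the restricted volume is zero. Otherwise $K_F$ is relatively big over the canonical image of $F$. The pullback of the hyperplane class of this image is $\preceq K_F$, so $K_F$ is big. Therefore no component of $V$ lies in the augmented base locus of $K_F$. For such subvarieties, the restricted volume equals the asymptotic intersection number $\limsup_r v_r/r^e$, by \cite[Theorem 2.13]{ELMNP}.
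\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
By generic vanishing \cite{H}, $H^i(A,f_*\omega_X\otimes Q)=0$ for $i>0$ and general $Q\in\Pic^0(A)$. Thus $\chi(f_*\omega_X)=h^0_f(K_X)$.

If $n\geq1$, then $F$ is not uniruled, because $|K_F|\neq\emptyset$. The result follows from Theorem \ref{canonical}(a) with $r=1$ and Lemma \ref{lower}.

If $n=0$, then Proposition \ref{clifford}, applied to \eqref{pencils}, gives
$$\vol(W,K_W+(k+1)\Theta_d)\geq2\,k!\,h^0(W,K_W).$$
Lemma \ref{limit} now gives the result, which in this case is the inequality of Barja and Zhang.
\end{proof}

\end{document}
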